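\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}^{\mathbb{Q}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Lifschitz tail by compactness]{Lifschitz tail for fractional alloy-type models:\\ a short proof by compactness}
\author{Claude}
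\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaleta and Pietruska-Pa{\l}uba which identifies $\lim_{\lambda\searrow0}\lambda^{d/\alpha}\ln\ell[0,\lambda]$, where $\ell$ is the integrated density of states of $(-\Delta)^{\alpha/2}+V^\omega$, $\alpha\in(0,2]$, and $V^\omega$ is a nonnegative alloy-type potential. After localization and scaling, the states of low energy lie in a fixed compact subset of $L^2(\R^d)$. It is therefore enough to test the potential against finitely many deterministic functions, and for each of them Markov's inequality and the Faber--Krahn inequality give the sharp constant. No stochastic process, coarse-graining or Tauberian theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the operator
\begin{equation}\label{eq:H}
H^\omega=(-\Delta)^{\alpha/2}+V^\omega,\qquad \alpha\in(0,2],
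\end{equation}
in $L^2(\R^d)$, $d\geq1$, where
\begin{equation}\label{eq:V}
V^\omega(x)=\sum_{\bi\in\Z^d}q_\bi(\omega)W(x-\bi)
\end{equation}
is an alloy-type potential. The profile $W\geq 0$ is bounded and compactly supported. The $q_\bi$ are independent copies of a random variable $q\geq0$, defined on $(\Omega,\mathcal A,\Q)$, and $F_q(t)=\Q[q\leq t]$. The question is how fast the integrated density of states (IDS) $\ell$ of $H^\omega$ vanishes at zero.

For $\alpha=2$ the Lifschitz exponent $d/2$ of such models was established by Kirsch and Martinelli \cite{KM} and by Kirsch and Simon \cite{KS}. Nonlocal kinetic terms are treated in \cite{KPP2} and, on the lattice, in \cite{GRM}. These works do not determine the constant in front of $\lambda^{-d/\alpha}$ in $\ln\ell[0,\lambda]$.

Sharp constants have come from two deeper methods. One is the large deviation theory of Donsker and Varadhan \cite{DV}. It was applied to Poisson potentials by Nakao \cite{Nak}, Pastur \cite{Pas} and, for nonlocal operators, \^Okura \cite{Oku}; for the lattice Anderson model see Biskup and K\"onig \cite{BK}. The other is Sznitman's enlargement of obstacles \cite{Szn}. By the second method Kaleta and Pietruska-Pa{\l}uba obtained the following result \cite[Theorem 1.1]{KPP}, which we prove anew. Its assumptions are those of \cite{KPP} and are listed in Section \ref{sec:operators}.

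\begin{theorem}\label{th:main}
Let $\alpha\in(0,2]$, and assume {\bf(W1)}, {\bf(W2)} and {\bf(Q)}. Write $\lambda_d^{(\alpha)}$ for the lowest Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ in the ball $B_1\subset\R^d$ of radius one.
\begin{itemize}
\item[(1)] If $F_q(0)>0$, then
\[
\lim_{\lambda\searrow0}\lambda^{d/\alpha}\ln\ell[0,\lambda]
=-\ln\left(\frac1{F_q(0)}\right)|B_1|\left(\lambda_d^{(\alpha)}\right)^{d/\alpha}.
\]
\item[(2)] If $F_q(0)=0$, then
\[
\lim_{\lambda\searrow0}\lambda^{d/\alpha}\ln\ell[0,\lambda]=-\infty.
\]
\end{itemize}
\end{theorem}

A ball of radius $r_\lambda=(\lambda_d^{(\alpha)}/\lambda)^{1/\alpha}$ has lowest eigenvalue $\lambda$, and part (1) is equivalent to
\begin{equation}\label{eq:interpretation}
\ell[0,\lambda]=F_q(0)^{|B_{r_\lambda}|(1+o(1))},\qquad\lambda\searrow0.
\end{equation}
On the logarithmic scale, the IDS is thus the probability that such a ball is free of potential.

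\begin{remark}
The factor $|B_1|$ is not displayed in Theorem 1.1 of the arXiv version of \cite{KPP}. The formula printed there agrees with (1) when its `unit ball' is read as the ball of unit \emph{volume}. For the ball of unit radius the factor is needed. It is present in the Laplace transform asymptotics proved in \cite[Section 4]{KPP}, and \eqref{eq:interpretation} is the form in which that paper restates its theorem.
\end{remark}

We now compare the two proofs. In \cite{KPP} the Laplace transform of $\ell$ is expressed through stable bridges, and the potential and the process are moved to a torus. The principal eigenvalue there is estimated by a nonlocal enlargement of obstacles theorem, which is imported from earlier work and has six probabilistic hypotheses. The resulting variational problem is then transferred back to $\R^d$, and a Tauberian theorem gives the conclusion.

Enlargement of obstacles serves to cut down the number of \emph{configurations} in a union bound. We take a union bound over \emph{test functions} instead, and their number turns out to be bounded. Suppose that the ground state energy of $H^\omega$ in a ball of radius $mr$ is at most $\lambda_d^{(\alpha)}r^{-\alpha}$. After scaling by $r$, the ground state belongs to a compact set $\cK\subset L^2(\R^d)$ that depends neither on $r$ nor on $\omega$, and its potential energy tends to zero as $r\to\infty$. Once the potential is truncated, this energy is continuous in $L^2$, uniformly in $r$ and $\omega$, so only finitely many $f\in\cK$ have to be examined. For a fixed $f$ it is a sum of independent random variables. By Markov's inequality it is small with probability at most about $F_q(0)^{r^d|\{f\neq0\}|}$, and $|\{f\neq0\}|\geq|B_1|$ by the Faber--Krahn inequality. The argument is the same for all $\alpha\in(0,2]$, with or without an atom at zero.

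The ingredients have a history. Markov's inequality followed by a finite covering is the usual way to prove large deviation upper bounds on compact sets \cite[Section 4.5]{DZ}, and nets of test vectors are a standard tool for the extreme singular values of random matrices \cite{Ver}. Exponential moments of $\int V^\omega f^2$ for a fixed $f$ enter the lower bounds of \cite{Pas,Oku}, and the volume of $\{f\neq0\}$ appears in the variational problems of \cite{DV,BK}. Close in spirit are the work of Ding and Xu \cite{DX}, who combine the Faber--Krahn inequality with a count of boxes of low obstacle density in $\Z^d$, and that of Hsu and Labb\'e \cite{HL}, who derive eigenvalue tails for white noise from a large deviation estimate in a fixed box. To pass from a ball to the IDS we use Lieb's averaging over translates of a cut-off function \cite{Lieb} (for fractional versions see \cite{Gho} and its references), together with Bessel's inequality as in the Berezin--Li--Yau bound \cite{LY}. The lower bound is the classical one, obtained from balls free of potential. What this note adds is the observation that a covering of the test functions already yields the sharp upper bound. We are not aware of an earlier proof along these lines.

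Section \ref{sec:prel} contains the assumptions and the two classical facts on which the proof rests. Section \ref{sec:ids} recalls the definition of $\ell$. In Section \ref{sec:asymp} we state the upper and lower bounds and deduce Theorem \ref{th:main}. The bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}.

\section{Preliminaries}\label{sec:prel}

We write $B(x,r)$ for open balls, $B_r=B(0,r)$ and $\Lambda_n=(-n,n)^d$. For $y\in\R^d$, $[y]$ is the point of $\Z^d$ with $y-[y]\in[-\frac12,\frac12)^d$. The norm of $L^2(\R^d)$ is $\|\cdot\|$. Test functions and eigenfunctions are taken to be real.

\subsection{The fractional Laplacian}

With $\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)\e^{-i\xi\cdot x}\dd x$, the quadratic form of $(-\Delta)^{\alpha/2}$ is
\[
\cE(f)=\int_{\R^d}|\xi|^\alpha|\widehat f(\xi)|^2\dd\xi\in[0,\infty],\qquad f\in L^2(\R^d).
\]
The dilation $f\mapsto r^{d/2}f(r\,\cdot)$ preserves the norm and multiplies $\cE$ by $r^\alpha$. For an open ball or cube $\Lambda$, let $\cD(\Lambda)$ consist of the $f\in L^2(\R^d)$ with $\cE(f)<\infty$ that vanish a.e.\ outside $\Lambda$. We abbreviate
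\[
\mu=\lambda_d^{(\alpha)}=\min\{\cE(f):f\in\cD(B_1),\ \|f\|=1\}>0 .
\]
Dilating a minimizer, we get for each $r>0$ a function
\begin{equation}\label{eq:psi}
\psi_r\in\cD(B_r),\qquad\|\psi_r\|=1,\qquad\cE(\psi_r)=\mu r^{-\alpha}.
\end{equation}
We use two classical facts.

\begin{itemize}
\item[\bf(R)] For every $m\geq1$, the set $\{f\in\cD(B_m):\|f\|=1,\ \cE(f)\leq\mu\}$ is compact in $L^2(\R^d)$.
\item[\bf(FK)] If $\|f\|=1$ and $\cE(f)\leq\mu$, then $|\{f\neq0\}|\geq|B_1|$.
\end{itemize}

In {\bf(R)}, relative compactness is Rellich's theorem (see \cite[Theorem 7.1]{DPV} for $\alpha<2$), and the set is closed by Fatou's lemma. Fact {\bf(FK)} is the Faber--Krahn inequality. It follows from $\cE(f^*)\leq\cE(f)$, where $f^*$ is the symmetric decreasing rearrangement of $|f|$; see \cite{AL} or \cite[Section 2.1]{Fra}. Indeed, if $|\{f\neq0\}|=|B_\rho|$, then $f^*\in\cD(B_\rho)$ and $\|f^*\|=1$. Hence $\mu\rho^{-\alpha}\leq\cE(f^*)\leq\mu$, that is, $\rho\geq1$.

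\subsection{Random Schr\"odinger operators}\label{sec:operators}

The measurable profile $W:\R^d\to[0,\infty)$ and the variables $q_\bi$ in \eqref{eq:V} are subject to the following conditions.
\begin{itemize}
\item[\bf(W1)] $W$ is bounded and vanishes outside $B_a$, for some $a>0$.
\item[\bf(W2)] $W\geq b$ on $B_{a_0}$, for some $a_0,b>0$.
\item[\bf(Q)] The $q_\bi$ are i.i.d., nonnegative and not a.s.\ constant, and $F_q(\kappa)>0$ whenever $\kappa>0$.
\end{itemize}
Decreasing $a_0$ if necessary, we assume that $a_0\leq\frac12$. We also put
\[
\nu=\ln\frac1{F_q(0)}\in(0,\infty].
\]

The potential $V^\omega$ is nonnegative and locally bounded. For an open ball or cube $\Lambda$, the Dirichlet restriction $H^\omega_\Lambda$ of \eqref{eq:H} is the operator in $L^2(\Lambda)$ associated with the form
\[
\cE^\omega(f)=\cE(f)+\int_{\R^d}V^\omega f^2\dd x
\]
on $\cD(\Lambda)$. For such sets $C_c^\infty(\Lambda)$ is a form core, so this is the operator whose semigroup is the killed Feynman--Kac semigroup used in \cite{KPP}. Its spectrum consists of eigenvalues $0\leq\lambda_1^\omega(\Lambda)\leq\lambda_2^\omega(\Lambda)\leq\ldots\to\infty$.

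\section{The density of states}\label{sec:ids}

As in \cite{KPP}, the IDS is the nonrandom measure $\ell$ on $[0,\infty)$ which is the almost sure vague limit of $|\Lambda_n|^{-1}\sum_k\delta_{\lambda_k^\omega(\Lambda_n)}$ as $n\to\infty$ through the integers. The existence of this limit belongs to the general theory of ergodic operators \cite[Chapter VI]{CL} and is presupposed in Theorem \ref{th:main}. Let $N_n^\omega(\lambda)=\#\{k:\lambda_k^\omega(\Lambda_n)\leq\lambda\}$. Vague convergence gives, almost surely,
\begin{equation}\label{eq:ids}
\ell[0,\lambda)\leq\liminf_{n\to\infty}\frac{N^\omega_n(\lambda)}{|\Lambda_n|}
\leq\limsup_{n\to\infty}\frac{N^\omega_n(\lambda)}{|\Lambda_n|}\leq\ell[0,\lambda],\qquad\lambda>0.
\end{equation}
No other property of $\ell$ will be used.

\section{The asymptotics}\label{sec:asymp}

The assumptions of Theorem \ref{th:main} are in force from now on.

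\subsection{The upper bound}

One statement covers both finite and infinite $\nu$.

\begin{theorem}\label{th:upper}
We have
\[
\limsup_{\lambda\searrow0}\lambda^{d/\alpha}\ln\ell[0,\lambda]\leq-\nu|B_1|\mu^{d/\alpha}.
\]
\end{theorem}

\subsection{The lower bound}

The first assertion below ensures that the logarithms in Theorem \ref{th:main} are finite.

\begin{theorem}\label{th:lower}
We have $\ell[0,\lambda]>0$ for every $\lambda>0$. If $F_q(0)>0$, then
\[
\liminf_{\lambda\searrow0}\lambda^{d/\alpha}\ln\ell[0,\lambda]\geq-\nu|B_1|\mu^{d/\alpha}.
\]
\end{theorem}

\subsection{The Lifschitz tail}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $F_q(0)>0$, the two bounds coincide and give (1). If $F_q(0)=0$, then $\nu=\infty$, and (2) is Theorem \ref{th:upper}.
\end{proof}

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

\subsection{A single test function}

Introduce the truncated potential and the random seminorms
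\[
U^\omega=\sum_{\bi\in\Z^d}(q_\bi\wedge1)\mathbf 1_{B(\bi,a_0)},\qquad
\|f\|_{r,\omega}=\left(\int_{\R^d}U^\omega(rx)f(x)^2\dd x\right)^{1/2},\quad r>0 .
\]
The balls $B(\bi,a_0)$ are disjoint, so $0\leq U^\omega\leq1$. By this and {\bf(W2)},
\begin{equation}\label{eq:U}
\|f\|_{r,\omega}\leq\|f\|\qquad\text{and}\qquad bU^\omega\leq V^\omega .
\end{equation}

\begin{lemma}\label{lem:one}
Let $f\in L^2(\R^d)$ have bounded support, and let $0<\gamma<\nu|\{f\neq0\}|$. There is $\delta>0$ such that
\[
\Q\big[\|f\|_{r,\omega}\leq\delta\big]\leq\e^{-\gamma r^d}\qquad\text{for all sufficiently large }r.
\]
\end{lemma}

\begin{proof}
The function $\Phi(t)=-\ln\EQ\e^{-t(q\wedge1)}$ is continuous and nondecreasing on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(t)\to\nu$ as $t\to\infty$. Let $c=|B_{a_0}|$. By monotone convergence we can fix $\delta>0$ so small that
\begin{equation}\label{eq:delta}
\int_{\R^d}\Phi\big(c\delta^{-1}f(x)^2\big)\dd x>\gamma+\delta,
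\end{equation}
because the left-hand side tends to $\nu|\{f\neq0\}|$ as $\delta\searrow0$.

Let $g_r(x)$ be the mean value of $f^2$ over the ball $B([rx]/r,a_0/r)$. This ball lies in $B(x,\sqrt d/r)$ and fills a fixed fraction of it. By Lebesgue's differentiation theorem, $g_r\to f^2$ a.e.\ as $r\to\infty$. Moreover, $g_r$ is constant on each cube $\{x:[rx]=\bi\}$, which has volume $r^{-d}$, and
\[
r^d\|f\|_{r,\omega}^2=c\sum_{\bi\in\Z^d}(q_\bi\wedge1)\,g_r(\bi/r).
\]
This is a finite sum of independent random variables, so Markov's inequality gives
\begin{align*}
\Q\big[\|f\|_{r,\omega}\leq\delta\big]
&\leq\e^{\delta r^d}\,\EQ\exp\big(-\delta^{-1}r^d\|f\|_{r,\omega}^2\big)
=\exp\Big(\delta r^d-\sum_{\bi\in\Z^d}\Phi\big(c\delta^{-1}g_r(\bi/r)\big)\Big)\\
&=\exp\Big(\delta r^d-r^d\int_{\R^d}\Phi\big(c\delta^{-1}g_r(x)\big)\dd x\Big).
\end{align*}
By Fatou's lemma and \eqref{eq:delta}, the last integral exceeds $\gamma+\delta$ for all large $r$.
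\end{proof}

\subsection{The ground state in a ball}

The next proposition replaces the enlargement of obstacles.

\begin{proposition}\label{prop:ball}
For every $m\geq1$,
\[
\limsup_{r\to\infty}r^{-d}\ln\Q\big[\lambda_1^\omega(B_{mr})\leq\mu r^{-\alpha}\big]\leq-\nu|B_1| .
\]
\end{proposition}

\begin{proof}
Fix $0<\gamma<\nu|B_1|$, and let $\cK$ be the compact set in {\bf(R)}. By {\bf(FK)}, Lemma \ref{lem:one} applies with this $\gamma$ to every $f\in\cK$ and provides a number $\delta(f)>0$. The open $L^2$-balls with centres $f\in\cK$ and radii $\delta(f)/2$ cover $\cK$. Choose a finite subcover, with centres $f_1,\ldots,f_J$, and write $\delta_j=\delta(f_j)$. None of these objects depends on $r$ or $\omega$.

Let $r$ be so large that $b^{-1}\mu r^{-\alpha}\leq\min_j\delta_j^2/4$, and suppose that $\lambda_1^\omega(B_{mr})\leq\mu r^{-\alpha}$. Let $u$ be a normalized ground state of $H^\omega_{B_{mr}}$, and put $f(x)=r^{d/2}u(rx)$. Both $\cE(u)$ and $\int V^\omega u^2$ are at most $\mu r^{-\alpha}$. The first bound shows that $f\in\cK$, so $\|f-f_j\|<\delta_j/2$ for some $j$. The second, together with \eqref{eq:U}, shows that
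\[
\|f\|_{r,\omega}^2=\int_{\R^d}U^\omega u^2\dd x\leq b^{-1}\mu r^{-\alpha}\leq\delta_j^2/4 .
\]
Using \eqref{eq:U} again, we get $\|f_j\|_{r,\omega}\leq\|f\|_{r,\omega}+\|f-f_j\|\leq\delta_j$. Thus, for all large $r$,
\[
\Q\big[\lambda_1^\omega(B_{mr})\leq\mu r^{-\alpha}\big]
\leq\sum_{j=1}^J\Q\big[\|f_j\|_{r,\omega}\leq\delta_j\big]\leq J\e^{-\gamma r^d}.
\]
The upper limit is therefore at most $-\gamma$, and we let $\gamma\nearrow\nu|B_1|$.
\end{proof}

\subsection{From a ball to the density of states}

We localize with the translates of the function $\psi_R$ from \eqref{eq:psi}. For $\alpha=2$ the following inequality is due to Lieb \cite{Lieb}.

\begin{lemma}\label{lem:lieb}
Let $R>0$ and $\|f\|=1$, and put $f_y=\psi_R(\cdot-y)f$ for $y\in\R^d$. Then
\[
\int_{\R^d}\|f_y\|^2\dd y=1\qquad\text{and}\qquad
\int_{\R^d}\cE^\omega(f_y)\dd y\leq\cE^\omega(f)+\mu R^{-\alpha}.
\]
\end{lemma}

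\begin{proof}
We have $\int f_y(x)^2\dd y=f(x)^2$. This gives the first identity, and also $\iint V^\omega f_y^2\dd x\dd y=\int V^\omega f^2\dd x$. For the kinetic term, write
\[
\widehat{f_y}(\xi)=(2\pi)^{-d/2}\int_{\R^d}\widehat f(\xi-\eta)\widehat{\psi_R}(\eta)\e^{-iy\cdot\eta}\dd\eta .
\]
Plancherel's theorem in the variable $y$, followed by a shift of $\xi$, yields
\[
\int_{\R^d}\cE(f_y)\dd y=\iint|\xi+\eta|^\alpha\,|\widehat f(\xi)|^2\,|\widehat{\psi_R}(\eta)|^2\dd\xi\dd\eta .
\]
Since $\psi_R$ is real, $|\widehat{\psi_R}|$ is even, and $|\xi+\eta|^\alpha$ may be replaced by its average over $\pm\eta$. The function $t\mapsto t^{\alpha/2}$ is concave and subadditive, so
\[
\tfrac12\big(|\xi+\eta|^\alpha+|\xi-\eta|^\alpha\big)\leq\big(|\xi|^2+|\eta|^2\big)^{\alpha/2}\leq|\xi|^\alpha+|\eta|^\alpha .
\]
Hence the double integral is at most $\cE(f)+\cE(\psi_R)=\cE(f)+\mu R^{-\alpha}$.
\end{proof}

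\begin{proposition}\label{prop:count}
Let $\lambda>0$, $R\geq\sqrt d$ and $E>\lambda+\mu R^{-\alpha}$. Then, with $C_d=(2\pi)^{-d}|B_1|$,
\[
\ell[0,\lambda]\leq\frac{C_d\,E^{1+d/\alpha}}{E-\lambda-\mu R^{-\alpha}}\;\Q\big[\lambda_1^\omega(B_{2R})\leq E\big].
\]
\end{proposition}

\begin{proof}
Fix $n$ and $\omega$, and let $N=N_n^\omega(\lambda)$. Let $\varphi_1,\ldots,\varphi_N$ be orthonormal eigenfunctions of $H^\omega_{\Lambda_n}$ with eigenvalues at most $\lambda$. Put
\[
u_{k,y}=\psi_R(\cdot-y)\varphi_k,\qquad
S(y)=\sum_{k=1}^N\big(E\|u_{k,y}\|^2-\cE^\omega(u_{k,y})\big).
\]
By Lemma \ref{lem:lieb}, $u_{k,y}\in\cD(B(y,R))$ for a.e.\ $y$, the function $S$ is integrable, and
\begin{equation}\label{eq:S}
(E-\lambda-\mu R^{-\alpha})N\leq\int_{\R^d}S(y)\dd y .
\end{equation}

The function $S$ vanishes outside $\Lambda_{n+R}$. Since $B(y,R)\subset B([y],2R)$, we have $S(y)\leq0$ unless $\lambda_1^\omega(B([y],2R))\leq E$. Finally, Bessel's inequality for the system $(\varphi_k)$ and the unit vector $x\mapsto\psi_R(x-y)\e^{i\xi\cdot x}$ gives $\sum_k|\widehat{u_{k,y}}(\xi)|^2\leq(2\pi)^{-d}$. As $V^\omega\geq0$, it follows that for a.e.\ $y$
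\[
S(y)\leq\int_{\R^d}(E-|\xi|^\alpha)\sum_{k=1}^N|\widehat{u_{k,y}}(\xi)|^2\dd\xi
\leq(2\pi)^{-d}E\,\big|\{\xi:|\xi|^\alpha\leq E\}\big|=C_dE^{1+d/\alpha}.
\]
Inserting these three observations into \eqref{eq:S}, we obtain
\[
(E-\lambda-\mu R^{-\alpha})N_n^\omega(\lambda)\leq C_dE^{1+d/\alpha}\,
\big|\{y\in\Lambda_{n+R}:\lambda_1^\omega(B([y],2R))\leq E\}\big| .
\]
The potential is $\Z^d$-stationary, so the last volume has expectation $|\Lambda_{n+R}|\,\Q[\lambda_1^\omega(B_{2R})\leq E]$. Take expectations, divide by $|\Lambda_n|$ and let $n\to\infty$. By \eqref{eq:ids} and Fatou's lemma, the asserted bound holds with $\ell[0,\lambda)$ on the left. To include the endpoint, apply this with $\lambda'>\lambda$ in place of $\lambda$ and let $\lambda'\searrow\lambda$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:upper}}

Fix $\theta\in(0,1)$, and choose $m\geq1$ so large that $\varepsilon=1-\theta^\alpha-m^{-\alpha}>0$. For small $\lambda>0$ put
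\[
r=\theta(\mu/\lambda)^{1/\alpha},\qquad E=\mu r^{-\alpha},\qquad R=mr .
\]
Then $\lambda=\theta^\alpha E$ and $E-\lambda-\mu R^{-\alpha}=\varepsilon E$. Proposition \ref{prop:count} gives
\[
\ell[0,\lambda]\leq C_d\,\varepsilon^{-1}E^{d/\alpha}\;\Q\big[\lambda_1^\omega(B_{2mr})\leq\mu r^{-\alpha}\big],
\]
and the factor in front of the probability is less than one for small $\lambda$. Since $\lambda^{d/\alpha}=\theta^d\mu^{d/\alpha}r^{-d}$, Proposition \ref{prop:ball}, with $2m$ in place of $m$, yields
\[
\limsup_{\lambda\searrow0}\lambda^{d/\alpha}\ln\ell[0,\lambda]\leq-\theta^d\,\nu|B_1|\mu^{d/\alpha}.
\]
It remains to let $\theta\nearrow1$. \qed

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

By {\bf(W1)}, $A=\sup_x\sum_{\bi}W(x-\bi)$ is finite. Given $\lambda>0$, take $r>0$ and $\kappa\geq0$ such that
\[
\varepsilon=1-\frac{\mu r^{-\alpha}+A\kappa}{\lambda}>0,
\]
and let $M=\lceil r+a\rceil$. Call a point $z\in2M\Z^d$ \emph{free} if $q_\bi\leq\kappa$ for all $\bi\in\Z^d\cap B(z,r+a)$. These balls are disjoint, so the points are free independently, each with probability $F_q(\kappa)^{\#(\Z^d\cap B_{r+a})}$. If $z$ is free, then $V^\omega\leq A\kappa$ on $B(z,r)$.

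Let $n=kM$ with $k$ odd. The cube $\Lambda_n$ contains $k^d$ points $z\in2M\Z^d$, and the corresponding functions $v_z=\psi_r(\cdot-z)$ are orthonormal elements of $\cD(\Lambda_n)$. Let $P$ be the spectral projection of $H^\omega_{\Lambda_n}$ onto $[0,\lambda]$. For a free $z\in\Lambda_n$ the spectral theorem gives
\[
\lambda\big(1-\|Pv_z\|^2\big)\leq\cE^\omega(v_z)\leq\mu r^{-\alpha}+A\kappa,
\]
that is, $\|Pv_z\|^2\geq\varepsilon$. Consequently,
\[
N_n^\omega(\lambda)=\operatorname{Tr}P\geq\sum_z\|Pv_z\|^2\geq\varepsilon\,\#\{z\in2M\Z^d\cap\Lambda_n:z\text{ is free}\}.
\]
Divide by $|\Lambda_n|=(2M)^dk^d$ and let $k\to\infty$. The strong law of large numbers and \eqref{eq:ids} give
\begin{equation}\label{eq:lower}
\ell[0,\lambda]\geq\varepsilon\,(2M)^{-d}\,F_q(\kappa)^{\#(\Z^d\cap B_{r+a})}.
\end{equation}

Taking $r$ large and $\kappa>0$ small, we see from {\bf(Q)} that $\ell[0,\lambda]>0$. Now suppose that $F_q(0)>0$. Fix $\theta>1$ and use \eqref{eq:lower} with $\kappa=0$ and $r=\theta(\mu/\lambda)^{1/\alpha}$, so that $\varepsilon=1-\theta^{-\alpha}$. As $\lambda\searrow0$, we have $\ln M=o(r^d)$ and $\#(\Z^d\cap B_{r+a})=(1+o(1))|B_1|r^d$. Hence
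\[
\liminf_{\lambda\searrow0}\lambda^{d/\alpha}\ln\ell[0,\lambda]\geq-\theta^d\,\nu|B_1|\mu^{d/\alpha},
\]
and we let $\theta\searrow1$. \qed

\end{document}
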